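\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ho}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Bl}{\operatorname{Bl}}

\title{Topologically invariant functions of Hodge and Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

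\begin{document}

\begin{abstract}
For every modulus $m$ and every complex dimension at least three, we determine all functions of the Hodge and Chern numbers modulo $m$ that are invariant under diffeomorphisms, homeomorphisms or homotopy equivalences of smooth complex projective varieties, with or without orientation. As a consequence we find all invariant polynomials in these numbers. For linear functions, this removes the restriction on the primes $2$ and $3$ from Kotschick and Schreieder's solution of a problem of Hirzebruch. For homotopy equivalences, the answer involves the denominators of the Bernoulli numbers.
\end{abstract}

\maketitle

\section{Introduction}

In 1954 Hirzebruch~\cite[Problem~31]{Hir} asked which linear combinations of the Hodge and Chern numbers of a smooth complex projective variety depend only on its topology. Kotschick~\cite{Ko} answered this for rational combinations of Chern numbers. Kotschick and Schreieder~\cite{KS} then computed the Hodge ring, and used it to treat combinations of Hodge numbers modulo any integer $m$, as well as mixed rational combinations. Their argument extends to mixed combinations modulo $m$ only if $m$ is prime to $6$, see~\cite[Theorem~4 and Remark~5]{KS}. Being additive, it does not apply to non-linear expressions. It also leaves homotopy invariance undecided; here Kahn~\cite{Kahn} had settled the case of rational combinations of Chern numbers of almost complex manifolds.

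In this paper we allow every modulus, we allow arbitrary functions in place of linear ones, and we include homotopy equivalences.

By a variety we mean a connected smooth complex projective variety. Let $\CH_n$ be the degree $n$ part of the Chern--Hodge ring of~\cite{KS}. This is the lattice spanned by the vectors of Hodge and Chern numbers of $n$-dimensional varieties. Let $\CH_n^1\subset\CH_n$ be defined by $h^{0,0}=1$. We call a function on $\CH^1_n$, with values in any set, \emph{periodic} if for some $m\geq 1$ it depends only on the class of its argument modulo $m\CH_n$. Every function of the residues modulo $m$ of the Hodge and Chern numbers is periodic.

An element $a\in\CH_n$ has Betti numbers $b_i(a)$, an Euler characteristic $e(a)$, a signature $\sigma(a)$, and an oriented bordism class $\tau(a)\in\Omega^{SO}_{2n}$. For a partition $\omega$ of $n$, let $s_\omega$ be the Chern number given by the corresponding monomial symmetric function of the Chern roots. Put $\mu_i=2$ for odd $i$, and let $\mu_{2j}$ be the denominator of $B_{2j}/4j$, where $B_{2j}$ is the Bernoulli number. Thus $\mu_2=24$, $\mu_4=240$ and $\mu_6=504$. Let $\mu_\omega$ be the greatest common divisor of the $\mu_i$ for the parts $i$ of $\omega$, and set
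$$
\tau_h(a)=\big(\sigma(a),\ (s_\omega(a)\bmod \mu_\omega)_\omega\big)\ .
$$

\begin{thm}\label{t:main}
Let $n\geq 3$. A periodic function $\varphi$ on $\CH_n^1$ is
\begin{enumerate}
\item an oriented diffeomorphism or homeomorphism invariant of varieties if and only if $\varphi(a)=\varphi(a')$ whenever $a$ and $a'$ have the same Betti numbers and $\tau(a)=\tau(a')$, and
\item an unoriented diffeomorphism or homeomorphism invariant of varieties if and only if $\varphi(a)=\varphi(a')$ whenever $a$ and $a'$ have the same Betti numbers and $\tau(a)=\pm\tau(a')$.
\end{enumerate}
With $\tau_h$ in place of $\tau$, the same conditions characterize the oriented and the unoriented homotopy invariants.
\end{thm}

Some hypothesis like periodicity is necessary, see Remark~\ref{r:periodic}. For $n\leq 2$ the oriented problem is trivial, as the Betti numbers and the signature determine all Hodge and Chern numbers.

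The linear case of Theorem~\ref{t:main} answers Hirzebruch's question for all congruences.

\begin{cor}\label{c:linear}
Let $n\geq 3$ and $m\geq 1$, and let $\ell$ be an integral linear combination of Hodge and Chern numbers. Then $\ell\bmod m$ is an invariant of one of the kinds below if and only if there are rational numbers $r_i$, $r$, $r_\omega$ such that
$$
\frac{\ell}{m}\equiv\sum_i r_ib_i+r\sigma+\sum_\omega r_\omega s_\omega \pmod{\Z}
$$
on all $n$-dimensional varieties, and such that the corresponding condition holds:
\begin{enumerate}
\item for oriented diffeomorphism or homeomorphism invariants, $2r_\omega\in\Z$ whenever $\omega$ has an odd part;
\item for oriented homotopy invariants, $\mu_\omega r_\omega\in\Z$ for all $\omega$;
\item for unoriented diffeomorphism, homeomorphism or homotopy invariants, $r=0$ and $2r_\omega\in\Z$ for all $\omega$.
\end{enumerate}
\end{cor}

Letting the modulus vary, we also obtain the non-linear form of~\cite[Theorem~4]{KS}.

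\begin{cor}\label{c:poly}
Let $n\geq 3$. A rational polynomial in the Hodge and Chern numbers of $n$-dimensional varieties is
\begin{enumerate}
\item an oriented diffeomorphism or homeomorphism invariant if and only if it agrees on all varieties with a polynomial in the Betti and Pontryagin numbers, and
\item an oriented homotopy invariant if and only if it agrees on all varieties with a polynomial in the Betti numbers and the signature.
\end{enumerate}
It is an unoriented invariant if and only if the latter polynomial can be chosen to be even in the Pontryagin numbers, respectively in the signature.
\end{cor}

The proofs in~\cite{Ko,KS} rest on bundles over the orientation-reversingly homeomorphic surfaces of~\cite{Ko92}. We use such surfaces too, but most of our examples come from the following existence theorem.

\begin{thm}\label{t:real}
Let $n\geq 3$ and $m\geq 1$. Suppose that $a,a'\in\CH_n^1$ have the same Euler characteristic and the same $h^{p,q}$ for $p+q<n$. If $\tau(a)=\tau(a')$, then there are orientation-preservingly diffeomorphic varieties $X$ and $X'$ with $X\equiv a$ and $X'\equiv a'$ modulo $m\CH_n$. If $\tau_h(a)=\tau_h(a')$, then there are such varieties which are orientation-preservingly homotopy equivalent.
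\end{thm}

The case $a=a'$ extends to Hodge and Chern numbers together the theorem of Paulsen and Schreieder~\cite{PS} that every Hodge diamond is realized modulo $m$. If $a$ and $a'$ have different Hodge numbers below the middle row, we only connect them by a finite chain of pairs. This suffices for Theorem~\ref{t:main}.

In Section~\ref{s:ideals} we describe the kernels of $\tau$ and of the congruences in $\tau_h$ by means of the formal group law of unitary bordism. In Section~\ref{s:blow} we determine the effect of blow-ups on Hodge and Chern numbers. Theorem~\ref{t:real} is proved in Section~\ref{s:covers}, with $X$ and $X'$ two branched coverings of one variety. The way we compare them is modelled on the study of complete intersections by Libgober and Wood~\cite{LW}, Kreck and Traving~\cite[Section~8]{Kr}, and Crowley and Nagy~\cite{CN}. Sections~\ref{s:or} and~\ref{s:gen} contain the proofs of Theorem~\ref{t:main} and its corollaries.

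\section{Two ideals in the unitary bordism ring}\label{s:ideals}

Let $\Omega_*$ be the unitary bordism ring, graded by complex dimension. By the theorem of Milnor and Novikov it is a polynomial ring $\Z[x_1,x_2,\ldots]$. An element of degree $i$ can serve as $x_i$ if and only if its number $s_i$ is, up to sign, the greatest common divisor of the $\binom{i+1}{j}$ with $1\leq j\leq i$. This divisor is $p$ if $i+1$ is a power of a prime $p$, and $1$ otherwise. See~\cite{Stong} for these and the other standard facts about bordism used below.

Fix $n\geq 3$ and $m$. Let $N$ be a common multiple of $m$, of $(n+1)!$, and of the orders of the stable homotopy groups $\pi_i^s$ for $1\leq i\leq 2n+1$. We treat two cases in parallel.
\begin{itemize}
\item In the \emph{smooth case}, $\cK=\{-1\}$, and $\nu_i$ is $2$ for odd $i$ and $0$ for even $i$.
\item In the \emph{homotopy case}, $\cK$ consists of $-1$ and the positive integers prime to $N$, and $\nu_i=\mu_i$.
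\end{itemize}
In both cases, for every prime $p$,
\begin{equation}\label{eq:nu}
\nu_i\Z_{(p)}\ \textrm{ is generated by the }\ k^i-1\ \textrm{ with }\ k\in\cK,\ p\nmid k\ .
\end{equation}
In the homotopy case this is the description of the Bernoulli denominators in~\cite[II, \S2]{Adams}. For even $i$, an odd prime $p$ divides $\mu_i$ only if $p-1$ divides $i$, and then $v_p(\mu_i)=1+v_p(i)$. In particular $\nu_i$ divides $k^i-1$ for all $k\in\cK$ and $i\leq n$.

The multiplicative characteristic class $\prod(1+\beta_1x+\beta_2x^2+\ldots)$, with $x$ running over the Chern roots, defines a ring homomorphism
$$
\rho\colon\Omega_*\longrightarrow\cA=\Z[\beta_1,\beta_2,\ldots]/(\nu_1\beta_1,\nu_2\beta_2,\ldots)\ ,\qquad
\rho(X)=\sum_\omega s_\omega(X)\beta_\omega\ .
$$
The $s_\omega$ with only even parts span the Pontryagin numbers, and the Chern numbers modulo $2$ are the Stiefel--Whitney numbers. So in the smooth case $\ker\rho=\ker\tau$, and in the homotopy case $\tau_h=(\sigma,\rho)$.

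\begin{prop}\label{p:inv}
Homeomorphisms preserve $\tau$, and homotopy equivalences preserve $\tau_h$, up to the sign given by their degree.
\end{prop}
\begin{proof}
Stiefel--Whitney numbers are homotopy invariants, so the first claim follows from Novikov's theorem~\cite{Nov}. For the second it remains to consider the $s_\omega$ with only even parts.

If $f\colon X\to X'$ is a homotopy equivalence, then $\xi=f^*TX'-TX$ is stably fibre homotopy trivial~\cite{At}. By Adams~\cite[II, Theorem~6.1, and III, Theorem~1.1]{Adams}, for every $r$ such an element is a finite sum of terms $k^r(\psi^k-1)y$ with $k\in\Z$ and $y\in KO(X)$.

Fix a prime $p$. The series $\prod(1+\beta_2x^2+\beta_4x^4+\ldots)$ in the Pontryagin classes is a homomorphism from $KO(X)$ to a finite $p$-group of units in $(H^*(X;\Z)/\textrm{torsion})\otimes\cA_{(p)}$. The operation $\psi^k$ replaces $\beta_i$ by $k^i\beta_i$, which changes nothing if $p\nmid k$. The terms with $p\mid k$ map to $1$ when $r$ is large. Hence $\xi$ maps to $1$ for every $p$, which proves the claim.
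\end{proof}

For the first Pontryagin class, congruences of this kind go back to Atiyah and Hirzebruch~\cite{AH}.

Let $Y$ be a closed stably complex manifold of complex dimension $i\leq n$, with a line bundle $L$, and let $k\in\cK$. Denote by $[Y;L]_k\in\Omega_i\otimes\Q$ the class whose Chern numbers are those of $TY+L-L^k$, evaluated on $Y$.

\begin{prop}\label{p:ideal}
The classes $[Y;L]_k$ are integral. In degrees $\leq n$, the kernel of $\rho$ is spanned by the differences $[Y;L]_k-[Y]$.
\end{prop}
\begin{proof}
Let $F$ be the formal group law of $\Omega_*$, whose coefficients generate this ring~\cite{Qu}, and let $[k](x)$ be its $k$-series. Write $\theta_k(x)=[k](x)/kx=\sum_i\theta_{k,i}x^i$. The bordism Euler class of $L^k$ is the $k$-series of that of $L$. Computing characteristic numbers therefore shows that $[Y;L]_k$ is the value on $Y$ of $\theta_k$ applied to the Euler class of $L$. Thus $k[Y;L]_k$ is integral. The Chern numbers of $[Y;L]_k$ are integers, and the index of $\Omega_i$ in the lattice of classes with integral Chern numbers involves only primes $\leq i+1$. These do not divide $k$, so $[Y;L]_k$ is integral.

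Since $\Omega_*(\C P^\infty)$ is generated as a module by the $\C P^i$, the differences in the statement span, in degrees $\leq n$, the ideal $I$ generated by the $\theta_{k,i}$ with $1\leq i\leq n$. As $k^i\beta_i=\beta_i$ for $i\leq n$, we have $\rho(I)=0$.

Fix a prime $p$, and let $R$ be the localization at $p$ of $\Omega_*/(I+\Omega_{>n})$. Over $R$ we have $[k](x)=kx$, and so $F(kx,ky)=kF(x,y)$. If $p\nmid k$, then the automorphism of $R$ which multiplies $R_i$ by $k^i$ fixes the coefficients of $F$, and is the identity. By~\eqref{eq:nu} we conclude that $\nu_iR_i=0$.

Call $i$ redundant if $i+1$ is a power of $p$ and $\nu_i\neq 0$. In this case $v_p(\nu_i)=1$. The element $[\C P^i;\OO(1)]_k-[\C P^i]$ of $I$ has $s_i=1-k^i$. So by~\eqref{eq:nu} the $x_i$ with redundant $i$ are decomposable in $R$. Letting $i$ range over the other indices, we obtain in degrees $\leq n$ maps
$$
\Z_{(p)}[x_i]/(\nu_ix_i)\longrightarrow R\longrightarrow\Z_{(p)}[\beta_i]/(\nu_i\beta_i)\ .
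$$
The first is surjective. The second is $\rho$, followed by setting the redundant $\beta_i$ equal to zero. The composition sends $x_i$ to $s_i(x_i)\beta_i$ plus decomposables.

In the smooth case with $p$ odd, both ends are polynomial rings on the generators of even degree, and the composition is injective because $s_i(x_i)\neq 0$. In all other cases the $s_i(x_i)$ that occur are units. The composition is then, in each degree, a surjection between isomorphic finitely generated modules, and so is bijective. Hence $\rho$ is injective on $R$ for every $p$.
\end{proof}

\begin{rem}\label{r:two}
In the smooth case with $p=2$, the bijection just obtained shows that if all Chern numbers of $z\in\Omega_n$ are even, then $\tau(z)\in 2\tau(\Omega_n)$.
\end{rem}

\section{Blow-ups and the Chern--Hodge ring}\label{s:blow}

We need the following results of~\cite[Theorems~6 and~7, Corollary~3, Propositions~1 and~2]{KS}. The Hodge ring $\Ho_*$, of all polynomials $(\sum h^{p,q}x^py^q)z^n$ with the K\"ahler symmetries, is spanned by varieties. It equals $\Z[A,B,C]$, where
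$$
A=(1+xy)z\ ,\qquad B=(x+y)z\ ,\qquad C=xyz^2\ .
$$
Here $A$ is the class of $\C P^1$, and $A+B$ is that of an elliptic curve $E$. We have $\sigma(A)=\sigma(B)=0$ and $\sigma(C)=-1$. The Betti numbers vanish exactly on the multiples of $G=B^2-4C$. The \emph{outer polynomial} $o=\sum_q h^{0,q}y^q$ vanishes on $\Ho_n$ exactly on $C\cdot\Ho_{n-2}$. Finally, $\CH_n$ consists of the pairs in $\Ho_n\oplus\Omega_n$ that satisfy the Hirzebruch--Riemann--Roch relations.

These relations just express the middle row of the Hodge diamond in terms of the remaining data. Therefore the $h^{p,q}$ with $q\leq p$ and $p+q<n$, together with the class in $\Omega_n$, are independent coordinates on $\CH_n$. We call an element \emph{central} if $h^{p,q}=0$ for $p+q\neq n$, and identify the central elements with $\Omega_n$. Let $\I_n\subset\CH_n$ be the kernel of $o$.

A \emph{local modification} $\tilde X\to X$ is a sequence of blow-ups with smooth centres lying over finitely many points of $X$. Its \emph{contribution} is $\tilde X-X\in\I_n$. A line bundle on $\tilde X$ is \emph{exceptional} if it is defined by a divisor supported in the exceptional locus. By means of holomorphic charts, a local modification can be transplanted to any variety of the same dimension. The result is projective, because the centres are algebraic by Chow's theorem. Topologically a local modification is a connected sum, and it does not change the fundamental group. Its contribution does not depend on $X$, and contributions over distinct points add up. So modulo any integer, each element of the group generated by the contributions is itself a contribution.

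Two elementary observations will be used repeatedly. First, a subgroup of a finitely generated abelian group which surjects modulo every integer is the whole group. Second, write $[Y;L_1,\ldots,L_r]\in\Omega_*(BT^r)$ for the class of a manifold with $r$ line bundles. Modulo a given integer, this class is unchanged if some $L_i$ is twisted by an $M$-th power, with $M$ sufficiently divisible. This is because characteristic numbers embed each $\Omega_j(BT^r)$ in a lattice.

The part of the next lemma that concerns Hodge numbers is close to~\cite{PS}. Blow-ups were used to construct generators of $\Omega_*$ in~\cite{SU}.

\begin{lem}\label{l:local}
Let $n\geq 2$, and consider all local modifications of an $n$-dimensional variety.
\begin{enumerate}
\item For $r\geq 1$, the group $\Omega_{n-1}(BT^r)$ is generated by the classes $[Y;\OO(Y),L_2,\ldots,L_r]$, with $Y$ a smooth prime divisor in the exceptional locus and the $L_i$ exceptional.
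\item For $1\leq c\leq n$, the group $\Omega_{n-c}(BT^c)$ is generated by classes $[\Delta;N_1,\ldots,N_c]$, with $\Delta$ a compact complex submanifold contained in the exceptional locus whose normal bundle is topologically $N_1\oplus\ldots\oplus N_c$.
\item The contributions generate $\I_n$.
\item For $r\geq 0$, the local modifications of $\C P^n$, equipped with $r$ algebraic line bundles, generate $\Omega_n(BT^r)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $n$, starting from the fact that (4) is obvious for $n=1$.

(1) Let $Y$ be a local modification of $\C P^{n-1}$ with line bundles $N_1,\ldots,N_r$. Blow up a point of an $n$-fold. Then blow up the ambient variety along the centres that define $Y$, regarded as lying in the exceptional $\C P^{n-1}$ and its strict transforms. The last strict transform is $Y$, and every line bundle on $Y$ is the restriction of an exceptional one. Let $\Lambda$ be ample on $Y$, and blow up a smooth divisor of $Y$ in the linear system of $\OO(Y)\otimes N_1^{-1}\otimes\Lambda^M$. This leaves $Y$ unchanged and turns its normal bundle into $N_1\otimes\Lambda^{-M}$. So (1) follows from (4) in dimension $n-1$ and the two observations.

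(2) The cap product with the Euler classes of $L_2,\ldots,L_c$ maps $\Omega_{n-1}(BT^c)$ onto $\Omega_{n-c}(BT^c)$. Take for $\Delta$ the intersection of general divisors on $Y$ in the systems of the $L_i\otimes\Lambda^M$.

(3) Blowing up a centre $\Delta$ with normal bundle $N_1\oplus N_2$ changes the bordism class by the same amount as blowing up the zero section of $\PP(N_1\oplus N_2\oplus\OO)$. This defines an $\Omega_*$-linear map $\Bl\colon\Omega_{*-2}(BT^2)\to\Omega_*$. Its image is an ideal, contained in the kernel of the Todd genus $\Td=\chi(\OO)$. We claim that it is the whole kernel.

Let $x$ and $y$ be the Chern classes of $N_1$ and $N_2$. By localization in the fibres, the change of $s_i$ in dimension $i\geq 2$ is the value on $\Delta$ of
$$
\frac{x^i+(y-x)^i}{x(y-x)}+\frac{y^i+(x-y)^i}{y(x-y)}-\frac{x^i+y^i}{xy}=\sum_{j=1}^{i-1}u_jx^{j-1}y^{i-1-j}\ ,
$$
where
$$
u_j=-1+(-1)^j\binom{i-1}{j}+(-1)^{i-j}\binom{i-1}{j-1}\ .
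$$
Each $u_j$ is attained on a product of two projective spaces.

If $i$ is even, then $u_j=(-1)^j\binom ij-1$. With $u_0=u_i=0$, the differences $u_j-u_{j-1}$ are the $\pm\binom{i+1}{j}$ for $1\leq j\leq i$. If $i$ is odd, then $u_1=1-i$, and $u_2\equiv-1$ modulo every odd prime dividing $i-1$. Moreover $u_j\equiv\binom ij-1\pmod 2$. So all $u_j$ are even only if $i+1$ is a power of $2$, and then $u_1\equiv 2\pmod 4$. In either case the image of $\Bl$ contains a polynomial generator of degree $i$. The quotient of $\Omega_*$ by this image is thus generated by $\C P^1$, and the claim follows.

Take $[Y;\OO(Y),L_2]$ as in (1), and smooth divisors $\Delta_1$ and $\Delta_0$ on $Y$ in the systems of $L_2\otimes\Lambda^M$ and $\Lambda^M$. By the Lefschetz theorem their Hodge numbers agree outside the middle row. So the difference of the blow-ups along $\Delta_1$ and $\Delta_0$ is central. Modulo any given integer, for suitable $M$, its bordism class is the image under $\Bl$ of the cap product of $[Y;\OO(Y),L_2]$ with the Euler class of $L_2$. Hence the group generated by the contributions contains all central elements with $\Td=0$, that is, all central elements of $\I_n$.

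It remains to see that this group maps onto $C\cdot\Ho_{n-2}$. Let $Z$ be a variety of dimension $n-2$. It is birational to a hypersurface in the exceptional $\C P^{n-1}$ of a point blow-up. By embedded resolution, the exceptional locus of some local modification contains a smooth $Z'$ birational to $Z$. Blowing up $Z'$ adds $C\cdot Z'$ to the Hodge polynomial. By first blowing up centres inside $Z'$, we can replace $Z'$ by any of its local modifications. Now $Z-Z'\in C\cdot\Ho_{n-4}$, which is zero for $n\leq 3$. For $n\geq 4$ we apply (3) in dimension $n-2$. In both cases we obtain $C\cdot Z$.

(4) For $r=0$ this follows from (3) and $\Td(\C P^n)=1$. Forgetting $L_1$ gives a split surjection $\Omega_n(BT^r)\to\Omega_n(BT^{r-1})$. The cap product with the Euler class of $L_1$ maps its kernel isomorphically to $\Omega_{n-1}(BT^r)$. By (1), this kernel is therefore generated by the classes
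\begin{equation}\label{eq:reduced}
[\tilde X;\OO(Y),L_2,\ldots,L_r]-[\tilde X;\OO,L_2,\ldots,L_r]\ .
\end{equation}
Induction on $r$ completes the proof.
\end{proof}

\begin{prop}\label{p:exist}
Let $n\geq 2$. Every $a\in\CH_n^1$ is congruent modulo $m\CH_n$ to a variety with free abelian fundamental group.
\end{prop}
\begin{proof}
A smooth hypersurface of degree $q+2$ in $\C P^{q+1}$ has outer polynomial $1+y^q$. Choosing the numbers of factors successively for $q=1,\ldots,n-1$, we find a product of such hypersurfaces and of $\C P^{n+1}$ whose outer polynomial is $o(a)$ modulo $(m,y^n)$. Its fundamental group is free abelian. Cut it down to dimension $n+1$ by ample divisors, and blow up $t$ points, with exceptional divisor $D$. Let $X$ be a smooth divisor in the system of $\Lambda^M(D)$, with $\Lambda$ ample and $M$ large and sufficiently divisible.

These steps preserve $\pi_1$ and the $h^{0,q}$ for $q<n$. Riemann--Roch gives $\chi(\OO_X)\equiv\chi(\OO_D)=t\pmod m$. For suitable $t$ we thus have $a-X\in\I_n+m\CH_n$, and Lemma~\ref{l:local}(3) applies.
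\end{proof}

\section{The topology of branched coverings}\label{s:covers}

We return to the notation of Section~\ref{s:ideals}. Let $X_0$ be a local modification of an $n$-dimensional variety with free abelian fundamental group, and let $T$ be the tangent bundle of $X_0$.

\subsection{The coverings}

Let $\cG$ be the free abelian group on the pairs $(\Lambda,d)$, with $\Lambda$ a very ample line bundle on $X_0$ and $d$ a positive integer prime to $N$. Define homomorphisms $v\colon\cG\to K(X_0)$ and $\deg\colon\cG\to\Q^*$ by
$$
v(\Lambda,d)=\Lambda-\Lambda^d\ ,\qquad\deg(\Lambda,d)=d\ .
$$
Call $\gamma\in\cG$ \emph{effective} if it is a sum $\sum_i(\Lambda_i,d_i)$ of generators. For such a $\gamma$, let $X_\gamma$ be cut out in the total space of $\bigoplus\Lambda_i$ by the equations
$$
t_i^{d_i}+a_{i,1}t_i^{d_i-1}+\ldots+a_{i,d_i}=0\ .
$$
Here $t_i$ is the tautological section of $\Lambda_i$, and the $a_{i,j}\in H^0(X_0,\Lambda_i^j)$ are general. The projection $f\colon X_\gamma\to X_0$ is finite of degree $\deg\gamma$.

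\begin{lem}\label{l:cover}
The space $X_\gamma$ is a variety with stable tangent bundle $f^*(T+v(\gamma))$, and $f$ is $n$-connected. For every $h$ there is a $d_0>1$ such that $X_\gamma$ has $h$ connected summands $S^n\times S^n$ as soon as some $d_i\geq d_0$.
\end{lem}
\begin{proof}
Impose the equations one at a time. Each step takes a general member of a linear system on the total space of a line bundle over the preceding variety. This system has no base points and defines a map with finite fibres. So its general member is smooth, and its inclusion is $n$-connected by the Lefschetz theorem for quasi-finite maps~\cite[Part~II, 1.2]{GM}. The formula for the tangent bundle is adjunction.

For the last claim, impose the equation with $d_i\geq d_0$ last. In suitable local coordinates on the total space, the linear system contains all polynomials of degree $\leq d_0$ in $n+1$ variables. If $d_0$ is large, it therefore has a member with $h$ isolated singular points of any prescribed type. A nearby general member contains $h$ disjoint Milnor fibres, and all general members are diffeomorphic.

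For odd $n$ use the singularity $z_0^5+z_1^2+\ldots+z_n^2$, whose intersection form is unimodular and skew of rank $4$. For even $n$ use $z_0^7+z_1^3+z_2^2+\ldots+z_n^2$, whose form is the sum of $\pm E_8$ and two hyperbolic planes. In both cases the quadratic form contains a hyperbolic plane. The Milnor fibre is $(n-1)$-connected and parallelizable, so by the Whitney trick it contains a punctured $S^n\times S^n$.
\end{proof}

\subsection{Normal invariants}

We recall the normal invariants of maps of degree $d$ in the form we need, compare~\cite{BM,CN}. Let $\xi$ and $\xi'$ be oriented real vector bundles of equal rank over a finite connected complex $Y$ of dimension $\leq 2n+1$. The stable homotopy classes of fibrewise maps $S^\xi\to S^{\xi'}$ form an abelian group, with a degree homomorphism to $\Z$. By the Atiyah--Hirzebruch spectral sequence, its kernel and cokernel are annihilated by a power of $N$. So a map $\phi$ of degree $d$ prime to $N$ is uniquely divisible by $d$. The quotient $\phi/d$ is a fibre homotopy equivalence, and defines a class in $[Y,G/O]$. This class is natural, and additive for Whitney sums.

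Let $\Gamma(Y)$ be the group of homotopy classes of maps from $Y$ to the Postnikov truncation of $G/O$ in degrees $\leq 2n$. This is the degree zero part of a cohomology theory. It depends only on the $(2n+1)$-skeleton of $Y$, and it equals $[Y,G/O]$ if $\dim Y\leq 2n$. Rationally it is detected by the Pontryagin character of $\xi-\xi'$. The $d$-th power map $H\to H^d$ of the Hopf bundle defines an element $\eta_d\in\Gamma(\C P^n)=\Gamma(\C P^\infty)$.

The following lemma allows us to imitate complex conjugation by branched coverings.

\begin{lem}\label{l:conj}
There are integers $\epsilon_j$ and positive integers $d_j$ prime to $N$ such that
$$
\sum_j\epsilon_j(H-H^{d_j})=H-H^{-1}\ \textrm{ in }K(\C P^n)\qquad\textrm{and}\qquad\sum_j\epsilon_j\eta_{d_j}=0\ .
$$
\end{lem}
\begin{proof}
For a multiple $M$ of $N$ and $1\leq j\leq n+1$, put $d_j=jM-1$ and $\epsilon_j=(-1)^{j-1}\binom{n+1}{j}$. The first identity follows from $(1-H^M)^{n+1}=0$. It implies that $\sum\epsilon_j\eta_{d_j}$ is a torsion element.

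Let $t$ be the order of the torsion subgroup of $\Gamma(\C P^\infty)$. This subgroup injects into the group $\Gamma(\C P^\infty;\Z/t)$ with finite coefficients. The map $B(\Q/\Z)\to\C P^\infty$ is an isomorphism in cohomology with finite coefficients. So $\Gamma(\C P^\infty;\Z/t)$ is the inverse limit of the finite groups $\Gamma(B\Z/r;\Z/t)$. Being finite, it injects into one of them. Fix such an $r$. It suffices to show that $\eta_d$ vanishes on the $(2n+1)$-skeleton $Y$ of $B\Z/r$ whenever $d=ru-1$ and $u$ is sufficiently divisible.

Over $Y$ we have $H^d=H^{-1}$. The power map followed by conjugation is the self-map of $S^H$ induced by the $\Z/r$-equivariant map $z\mapsto\bar z^d$ of $\C\cup\infty$. After a radial homotopy, this map preserves $|z|$ and multiplies the argument by $1-ru$. It is then the identity on the rays through the $r$-th roots of unity. On each sector between two such rays, it differs from the identity by a map of degree $-u$. Its stable class over $Y$ is therefore $1-u\vartheta$, where $\vartheta\in\pi^0_s(Y)$ has degree $r$ and is independent of $u$.

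The element $\vartheta-r$ has finite order. If this order divides $u$, then $1-u\vartheta=-d$. The power map divided by $d$ is then the negative of conjugation. This is induced by a stable isomorphism of oriented real vector bundles, so $\eta_d$ vanishes on $Y$.
\end{proof}

Define $\eta\colon\cG\to[X_0,G/O]$ by letting $\eta(\Lambda,d)$ be the pullback of $\eta_d$ under the classifying map of $\Lambda$. We abbreviate
$$
(\Lambda,-1)=\sum_j\epsilon_j(\Lambda,d_j)\in\cG\ ,
$$
so that $v(\Lambda,-1)=\Lambda-\Lambda^{-1}$ and $\eta(\Lambda,-1)=0$. Let $\cE\subset\cG$ be generated by the differences
$$
(\Lambda\otimes L,k)-(\Lambda,k)\ ,
$$
with $k\in\cK$, with $L$ exceptional, and with $\Lambda$ and $\Lambda\otimes L$ very ample. Note that $\deg=1$ on $\cE$.

We use two results on connected manifolds of dimension $2n\geq 6$. By Kreck~\cite[Theorem~2]{Kr}, two closed manifolds with bordant $n$-connected normal structures in the same fibration over $BO$ become diffeomorphic, compatibly with these structures, after adding summands $S^n\times S^n$. By Friedrich~\cite{Fr}, see also~\cite{CS}, for each virtually polycyclic group $\pi$ there is a number $h$ with the following property. Suppose that two compact manifolds with fundamental group $\pi$ become diffeomorphic relative to the boundary after adding equally many summands $S^n\times S^n$, and that one of them already has $h$ such summands. Then they are diffeomorphic relative to the boundary.

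Take this $h$ for $\pi=\pi_1(X_0)$, and the corresponding $d_0$ from Lemma~\ref{l:cover}. Call $\gamma$ \emph{large} if it is effective and has a term with $d\geq d_0$.

\begin{prop}\label{p:surgery}
Let $\gamma$ and $\gamma'$ be large, with $\gamma'-\gamma\in\cE$ and $e(X_\gamma)=e(X_{\gamma'})$. In the smooth case, $X_\gamma$ and $X_{\gamma'}$ are orientation-preservingly diffeomorphic. In the homotopy case, if $n$ is even and their signatures agree, they are orientation-preservingly homotopy equivalent.
\end{prop}
\begin{proof}
The equations of $X_\gamma$ define a fibrewise proper map $\phi\colon\bigoplus\Lambda_i\to\bigoplus\Lambda_i^{d_i}$, properly homotopic to the sum of the power maps. By the Pontryagin--Thom construction, the stable class of $\phi$ determines the normal bordism class of its zero set $X_\gamma\to X_0$. This class thus depends only on $\deg\gamma$ and $\eta(\gamma)$.

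In the smooth case $\eta(\gamma)=\eta(\gamma')$. So $X_\gamma$ and $X_{\gamma'}$ have bordant $n$-connected normal structures over $X_0$. As the Euler characteristics agree, Kreck's theorem gives an orientation-preserving diffeomorphism after adding equally many summands $S^n\times S^n$. We remove a disc on which this diffeomorphism is standard, and cancel the summands relative to its boundary.

In the homotopy case, $f^*(\eta(\gamma')-\eta(\gamma))$ defines a normal map $Z\to X_\gamma$ of degree one. By additivity, the composition $Z\to X_0$ is normally bordant to $X_{\gamma'}\to X_0$. In particular $\sigma(Z)=\sigma(X_{\gamma'})=\sigma(X_\gamma)$.

Let $U\subset X_0$ be the preimage of small balls around the modified points, with $\partial U$ transverse to $f$. Exceptional line bundles are trivial outside $U$, and hence so is $\eta(\gamma')-\eta(\gamma)$. We may therefore take $Z\to X_\gamma$ to be a diffeomorphism over the complement of $f^{-1}(U)$. The components of $U$ are simply connected, and $f$ is an isomorphism on $\pi_1$. So the fundamental groups of the components of $f^{-1}(U)$ map trivially to $\pi_1(X_\gamma)$. By naturality~\cite{WallS}, the surgery obstruction is the image of the simply connected obstruction $(\sigma(Z)-\sigma(X_\gamma))/8=0$.

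After surgery, $Z\to X_\gamma$ is thus a homotopy equivalence. Then $Z\to X_0$ is $n$-connected and $e(Z)=e(X_{\gamma'})$. The argument of the smooth case now shows that $Z$ is orientation-preservingly diffeomorphic to $X_{\gamma'}$.
\end{proof}

\subsection{Prescribing the Chern numbers}

For $y\in K(X_0)$ let $\langle y\rangle\in\Omega_n\otimes\Q$ be the class whose Chern numbers are those of $T+y$, evaluated on $X_0$. These numbers are integers, and modulo $M$ they depend only on $y$ modulo $n!M$. By Lemma~\ref{l:cover},
\begin{equation}\label{eq:class}
[X_\gamma]=\deg\gamma\cdot\langle v(\gamma)\rangle\ ,\qquad h^{p,q}(X_\gamma)=h^{p,q}(X_0)\ \textrm{ for }p+q<n\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Replace $m$ by a suitable multiple before choosing $N$. It then suffices to prescribe modulo $m$ the individual Chern numbers and the $h^{p,q}$ with $p+q<n$. For odd $n$ every partition has an odd part, so the two hypotheses are equivalent. We may therefore assume that $n$ is even in the homotopy case.

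The central element $z=a'-a\in\Omega_n$ satisfies $\rho(z)=0$ and $e(z)=\sigma(z)=0$. We first construct coverings with the right residues, and then make their Euler characteristics and signatures exactly equal. Let $M_1$ be a multiple of $m$. It will be specified in Step~4, in terms of $n$, $m$ and $N$ only.

\smallskip
\emph{Step 1: the base.}
Apply Proposition~\ref{p:ideal} to the generators~\eqref{eq:reduced} with $r=1$. This gives finitely many local modifications, each with an exceptional line bundle $L_i$ and a number $k_i\in\cK$, such that the differences $[\tilde X;L_i]_{k_i}-[\tilde X]$ add up to $z$ modulo $M_1$. We perform them over distinct points of one variety, and blow up one more point. By Proposition~\ref{p:exist} we can choose this variety, with free abelian fundamental group, so that the result $X_0$ is congruent to $a$ modulo $m$.

Let $L_0$ be the line bundle of the exceptional divisor of the extra point, and $\varepsilon=c_1(L_0)$. If $n$ is even, we add $n-1$ copies of $(L_0,-1)$ to the list of the $(L_i,k_i)$. This replaces the factor $(1+\varepsilon)(1-\varepsilon)^n$ of $c(T)$ by $(1-\varepsilon)(1+\varepsilon)^n$. Since $(-\varepsilon)^n=\varepsilon^n$, no Chern number changes. Classes supported over distinct points have product zero, so $y_0=\sum_i(L_i-L_i^{k_i})$ satisfies
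$$
\langle y_0\rangle\equiv[X_0]+z\pmod{M_1}\ .
$$

Let $\Lambda$ be a high and sufficiently divisible power of an ample bundle, and put
$$
\delta=\sum_i\big((\Lambda\otimes L_i,k_i)-(\Lambda,k_i)\big)\in\cE\ .
$$
Then $v(\delta)=\sum_i(1-\psi^{k_i})(\Lambda(L_i-1))$ is congruent to $y_0$ modulo $n!M_1$, and has the same first Chern class as $y_0$. For even $n$, the number $\alpha_0=\varepsilon^{n-1}c_1(v(\delta))[X_0]$ thus equals $\pm2(n-1)$.

\smallskip
\emph{Step 2: correction terms.}
Consider the elements
$$
w_i=n!\,m\sum_{j=0}^i(-1)^{i-j}\binom ij(\Lambda\otimes L_0^j,k)\in\cE
$$
in the following three situations:
\begin{itemize}
\item $i=n$ and $k=-1$, if $n$ is odd;
\item $i=n-1$ and $k=-1$, if $n$ is even;
\item $i=n$ and $k=N+1$, in the homotopy case.
\end{itemize}
If $w_n$ or $w_{n-1}$ is not defined by this list, we set it equal to zero. In the listed situations $v(w_i)=n!\,m(1-\psi^k)(\Lambda(L_0-1)^i)$, and so
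$$
\ch v(w_i)=n!\,m(1-k^i)\varepsilon^i\neq 0\ .
$$
For $i=n-1$ there is no term of degree $n$, because $1-\psi^{-1}$ annihilates even degrees.

Let $\psi^s$ act on $\cG$ by $(\Lambda',d)\mapsto(\Lambda'^s,d)$, for $s\geq 1$. This preserves $\cE$ and commutes with $v$. Let $R=2^J$, where $J$ will be chosen last. An integer $t$ with $|t|\leq R^i$ can be written as $\sum_{j=0}^Jt_j2^{ij}$ with $|t_j|<2^i$. Then $w_i(t)=\sum_jt_j\psi^{2^j}w_i$ lies in $\cE$, and $\ch v(w_i(t))=t\cdot\ch v(w_i)$.

\smallskip
\emph{Step 3: the coverings.}
Choose a large $\gamma_0$ such that $\gamma_0\pm\delta$ and the $\gamma_0\pm w_i$ are effective. Let $M_2>2^{n+2}$ be a common multiple of $n!M_1$ and of the order of $(\Z/m)^*$. Put $\gamma_1=M_2\sum_{j=0}^J\psi^{2^j}\gamma_0$ and
$$
\gamma=\gamma_1+w_{n-1}(t')\ ,\qquad\gamma'=\gamma_1+\delta+w_n(t)+w_{n-1}(t'')\ ,
$$
where
\begin{equation}\label{eq:range}
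|t|\leq R^n\ ,\qquad|t'|,\,|t''|\leq R^{n-1}\ .
\end{equation}
Then $\gamma$ and $\gamma'$ are large, their difference is in $\cE$, and their common degree is $1$ modulo $m$. Modulo $n!m$ we have $v(\gamma)\equiv 0$ and $v(\gamma')\equiv y_0$. So by~\eqref{eq:class} the varieties $X_\gamma$ and $X_{\gamma'}$ have the required residues.

\smallskip
\emph{Step 4: Euler characteristic and signature.}
By Proposition~\ref{p:surgery}, it remains to choose the parameters so that $e$, and in the homotopy case also $\sigma$, vanishes on $\langle v(\gamma')\rangle-\langle v(\gamma)\rangle$. The values of $e$ and $\sigma$ on this class are
\begin{equation}\label{eq:solve}
e_0+e_1t+e_2\big((t''-t')\alpha+t''\alpha_0\big)\qquad\textrm{and}\qquad\sigma_0+\sigma_1t\ .
\end{equation}
Here $e_0$ and $\sigma_0$ are the values for $t=t'=t''=0$, and $\alpha=\varepsilon^{n-1}c_1(T+v(\gamma_1))[X_0]$. The term with $e_2$ is present only for even $n$. The constants $e_1$, $e_2$ and $\sigma_1$ depend only on $n$, $m$ and $N$, and $e_1$ and $e_2$ are integers. By Step~2 we have $e_1\neq 0$ for odd $n$, and $e_2\neq 0$ for even $n$. In the homotopy case $\sigma_1\neq0$, since the top Pontryagin class has a non-zero coefficient in the $L$-polynomial.

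For $t=t'=t''=0$, the Chern numbers of our class are congruent to those of $z$ modulo $M_1$, and $e(z)=\sigma(z)=0$. We can therefore choose $M_1$ at the outset so that:
\begin{itemize}
\item for odd $n$, the integer $e_0$ is a multiple of $e_1$;
\item for even $n$, it is a multiple of $e_2\alpha_0$;
\item in the homotopy case, $\sigma_0/\sigma_1$ is also an integral multiple of $e_2\alpha_0$.
\end{itemize}

Now let $J$ tend to infinity, with all earlier choices fixed. Since $\ch_iv(\gamma_1)=O(R^i)$ and $\delta$ is fixed, we have $e_0=O(R^{n-1})$ and $\sigma_0=O(R^{n-2})$. For odd $n$, take $t=-e_0/e_1$. This satisfies~\eqref{eq:range} for large $J$.

For even $n$, take $t=-\sigma_0/\sigma_1$ in the homotopy case, and $t=0$ in the smooth case. Up to sign, $\varepsilon^{n-1}$ is the class of a line in the exceptional divisor. On this line $c_1(v(\gamma_0))$ is negative, so $|\alpha|$ lies between two positive constant multiples of $R$ for large $J$. Division with remainder gives integers $q$ and $t''$ with
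$$
-\frac{e_0+e_1t}{e_2\alpha_0}=q\alpha+t''\ ,\qquad q=O(R^{n-2})\ ,\qquad t''=O(R)\ .
$$
With $t'=t''-q\alpha_0$, the first expression in~\eqref{eq:solve} vanishes. As $n\geq 4$, the bounds~\eqref{eq:range} hold for large $J$. This completes the proof.
\end{proof}

\section{The oriented Hirzebruch problem}\label{s:or}

To change the Hodge numbers below the middle row, we need surfaces as in~\cite{Ko92} with prescribed geometric genus. The use of four squares below is taken from~\cite{Ko}.

\begin{lem}\label{l:surf}
Let $u,t\in\Z$. For every sufficiently large $p$ there are simply connected projective surfaces $S$ and $S'$, with algebraic line bundles $L$ and $L'$, such that
$$
h^{2,0}(S)=p\ ,\qquad h^{2,0}(S')=p+u\ ,\qquad\sigma(S)=-2u\ ,\qquad L^2=t\ ,
$$
and such that $L$ and $L'$ extend to one line bundle on a smooth $h$-cobordism between $S$ and $-S'$.
\end{lem}
\begin{proof}
Chen~\cite{Chen} realizes by simply connected surfaces all pairs $(\chi(\OO),K^2)$ with $\chi(\OO)$ large in a sector around the line $K^2=8\chi(\OO)$. So every large integer is the geometric genus of a simply connected surface with signature at least $2|u|+6$. Blowing up at least six points on each of two such surfaces, we obtain $S$ and $S'$ with the stated genera and with signatures $-2u$ and $2u$. The intersection forms of $S$ and $-S'$ are odd and indefinite, of the same rank and signature. Hence they are isomorphic.

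Let $D_i$ be the exceptional curves, and let $D$ be the pullback of an ample divisor with $D^2>t$. By the four-square theorem, some $L=\OO(D-a_1D_1-\ldots-a_4D_4-D_5)$ has square $t$. Its class is primitive. It is not characteristic, since it is orthogonal to $D_6$. Construct $L'$ with square $-t$ on $S'$ in the same way.

The isometry group of a unimodular form with $b^\pm\geq 2$ is transitive on the primitive non-characteristic vectors of a given square~\cite{WallO}. Every isometry between the forms of two closed simply connected smooth four-manifolds is induced by an $h$-cobordism~\cite{Wall4}, see also~\cite{Kr2}. The lemma follows.
\end{proof}

Let $F$ be a variety of positive dimension. The product of $F$ with the above $h$-cobordism has vanishing torsion, so there is an orientation-reversing diffeomorphism
\begin{equation}\label{eq:prod}
S\times F\longrightarrow S'\times F\ .
\end{equation}
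We can first remove a neighbourhood of an arc from $S$ to $S'$, and apply the $s$-cobordism theorem relative to the boundary. We may therefore assume that, over holomorphic coordinate balls $D^4$ in $S$ and $S'$, this diffeomorphism is $(z_1,z_2,x)\mapsto(\bar z_1,z_2,x)$.

Let $K_n\subset\CH_n$ be the common kernel of the Betti numbers and of $\tau$. Define $K_n^h\supset K_n$ in the same way using $\tau_h$. We denote by $\Sigma_g$ a curve of genus $g$.

\begin{proof}[Proof of Theorem~\ref{t:main} in the oriented case]
The conditions are sufficient by Proposition~\ref{p:inv}.

For the converse fix $m$. Let $\approx$ be the equivalence relation on $\CH_n^1$ generated by congruence modulo $m$ and by orientation-preserving diffeomorphism of varieties. Let $\mathcal T_n$ be the group of all $z\in\CH_n$ with $h^{0,0}(z)=0$ and $a\approx a+z$ for every $a$. We prove $K_n\subset\mathcal T_n$ by induction on $n$.

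By Theorem~\ref{t:real}, the central elements of $K_n$ lie in $\mathcal T_n$. Performing the same local modification on two orientation-preservingly diffeomorphic varieties gives another such pair. So, by Lemma~\ref{l:local}(3), the relation $\approx$ is invariant under translation by $\I_n$. It is also invariant under translation by $\mathcal T_n$. This gives the following criterion:
\begin{enumerate}
\item[$(*)$] If $a\approx a+z$ for a set of elements $a$ whose outer polynomials represent all of $o(\CH_n^1)$ modulo $o(\mathcal T_n)$, then $z\in\mathcal T_n$.
\end{enumerate}
By~\cite[Theorem~11]{KS}, every element of $\Ho_n$ with vanishing Betti numbers and signature is a combination of differences of orientation-preservingly diffeomorphic varieties. It therefore lifts to $K_n$. A lift of $GB^{n-2}$ is central, and so $y^n\in o(\mathcal T_n)$.

Let $n=3$, and take $S$ and $S'$ from Lemma~\ref{l:surf} with $u=1$. Composing~\eqref{eq:prod} with a reflection of $\Sigma_g$ shows that $S\times\Sigma_g\approx S'\times\Sigma_g$. Modulo central elements $K_3$ is cyclic, detected by $h^{2,0}$. The difference of the two products is the generator with $h^{2,0}=1$, whatever $g$ and $p$ are. The outer polynomial of $S\times\Sigma_g$ is $1+gy+py^2$ modulo $y^3$, and $g$ and $p$ are arbitrary modulo $m$. So $K_3\subset\mathcal T_3$ by $(*)$.

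Let $n\geq 4$. By induction, $q\cdot\C P^1\approx(q+w)\cdot\C P^1$ for all $q\in\CH_{n-1}^1$ and $w\in K_{n-1}$. As $o(q\cdot\C P^1)=o(q)$, criterion $(*)$ gives $K_{n-1}\cdot\C P^1\subset\mathcal T_n$. Using lifts of $GB^{j-2}A^{n-1-j}$ for $2\leq j\leq n-1$, we see that $o(\mathcal T_n)$ contains $y^2,\ldots,y^n$.

For $z\in K_n$ there is a unique $w(z)\in\Ho_{n-1}$ such that $A\cdot w(z)$ and $z$ have the same $h^{p,q}$ for $p+q<n$. The Betti numbers of $w(z)$ vanish. So it is a multiple of $G$, and its signature is divisible by $4$. If this signature is zero, then $w(z)$ lifts to $K_{n-1}$. In this case $z$ differs from an element of $K_{n-1}\cdot\C P^1$ by a central element of $K_n$, and so $z\in\mathcal T_n$. This settles the case of even $n$.

For odd $n$, let $F$ be the blow-up of $\Sigma_g\times\C P^{n-4}$ at a point. Then $S\times F\times\C P^1\approx S'\times F\times\C P^1$. The difference $z_g$ of these varieties has $w(z_g)=G\cdot F$, of signature $-4$. By the previous paragraph the $z_g$ agree modulo $\mathcal T_n$, and each generates $K_n$ modulo $\mathcal T_n$. Since $h^{1,0}=g$ is arbitrary, $(*)$ shows that $z_g\in\mathcal T_n$. This completes the induction.

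Thus an oriented diffeomorphism invariant $\varphi$ of period $m$ is constant on the cosets of $K_n$. Every element of $K_n^h$ is the sum of a central element of $K_n^h$ and of an element of $K_n$ with trivial class in $\Omega_n$. So if $\varphi$ is an oriented homotopy invariant, then by the second part of Theorem~\ref{t:real} it is constant on the cosets of $K_n^h$.
\end{proof}

\section{The general Hirzebruch problem}\label{s:gen}

\subsection{Reversing the orientation}

Call a variety \emph{reversible} if it has an orientation-reversing diffeomorphism to some variety. For even $n$ the Hodge index theorem gives
\begin{equation}\label{eq:four}
e\equiv(-1)^{n/2}\sigma\pmod 4
\end{equation}
on $\CH_n$. So a reversible variety has even signature. We show that modulo $m$ there is no other constraint on its Betti numbers and oriented bordism class.

Recall that blowing up a centre with normal bundle $V$ changes the oriented bordism class by $-\tau(\PP(V\oplus\OO))$.

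\begin{lem}\label{l:proj}
The kernel of the signature on the ring $\tau(\Omega_*)$ is spanned by the projective bundles $\PP(\OO(1)\oplus N_1\oplus\ldots\oplus N_c\oplus\OO)$ over $\C P^1\times\Delta$, where $c\geq 1$ and $[\Delta;N_1,\ldots,N_c]\in\Omega_*(BT^c)$.
\end{lem}
\begin{proof}
These bundles span an ideal on which the signature vanishes. It suffices to show that the quotient by this ideal is generated by $\C P^2$.

Consider the projectivization of $\bigoplus_i\OO_i(1)$ over $\prod_i\C P^{a_i-1}$, which has dimension $j=\sum a_i-1$. Let $y_i$ be the Chern class of $\OO_i(1)$, and $\zeta$ the relative hyperplane class. Integrating $\sum_i(\zeta+y_i)^j$ over the fibres, we find that its number $s_j$ is
\begin{equation}\label{eq:sj}
\pm\sum_i\lambda(a_i)\ ,\qquad\textrm{where}\quad\lambda(a)=\sum_{k<a}(-1)^k\binom jk=(-1)^{a-1}\binom{j-1}{a-1}\ .
\end{equation}
Our bundles include all those for which $(a_i)$ consists of $2$, $1$ and a partition of $j-2$. Let $d$ be the greatest common divisor of their numbers $s_j$. Comparing the partitions $(a,1,\ldots,1)$ and $(1,\ldots,1)$ gives $\lambda(a)\equiv a\pmod d$ for $a\leq j-2$. This says that $(1-t)^{j-1}\equiv(1-t)^{-2}$ modulo $(d,t^{j-2})$. Hence $d$ divides $\binom{j+1}{i}$ for $1\leq i\leq j-3$.

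For $j=4$ and for $j\geq 6$ it follows that some combination of our bundles is a polynomial generator of $\Omega_*$. For $j=5$ it follows that $d$ is odd, which suffices because $2\tau(\Omega_5)=0$. Finally, $\tau(\Omega_1)=\tau(\Omega_3)=0$.
\end{proof}

\begin{prop}\label{p:rev}
Let $n\geq 4$ be even, and let $a\in\CH_n^1$ have even signature. For every $m$ there is a reversible variety congruent to $a$ modulo $K_n+m\CH_n$.
\end{prop}
\begin{proof}
Assume first that $n\geq 6$. The Hirzebruch surface $\F=\PP(\OO\oplus\OO(1))\cong\PP(\OO\oplus\OO(-1))$ has an orientation-reversing diffeomorphism $\iota_1$, which covers a reflection of $\C P^1$ and is holomorphic on the fibres. It maps a section $P_+$ with normal bundle $\OO(1)$ to the section $P_-$ with normal bundle $\OO(-1)$, and is complex linear on these normal bundles. Let $\iota_2$ be a reflection of the elliptic curve $E$, and let $W=\Sigma_g\times\C P^{n-6}$.

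The diffeomorphism $\iota_1\times\iota_2\times\mathrm{id}$ of $\F\times E\times W$ preserves the orientation. After an isotopy supported over a small ball in $W$, it is the identity near some point. It then lifts to the blow-up $F$ at this point. Composing with~\eqref{eq:prod}, we get an orientation-reversing diffeomorphism from $X=S\times F$ to $X'=S'\times F$. We have $\sigma(X)=2u$ and $h^{1,0}(X)=g+1$. So for suitable $u$ and $g$ we have $a-X\in\cN+m\CH_n$, where $\cN$ is defined by $b_0=b_1=\sigma=0$.

Over $D^4\subset S$ and away from the small ball in $W$, our diffeomorphism is a product. It reverses the orientations of exactly the three factors $D^4$, $\F$ and $E$. After local isotopies, we therefore find any number of disjoint holomorphically embedded copies of $\F\times D^{2n-4}$ and $E\times D^{2n-2}$ in $X$ and $X'$ on which it is $\iota_1\times\mathrm{id}$, respectively $\iota_2\times\mathrm{id}$. On each copy we may perform the same local modification of the ball on both sides. In the first case we may afterwards blow up $P_+\times\Delta$ in $X$ and $P_-\times\Delta$ in $X'$, with $\Delta$ as in Lemma~\ref{l:local}(2). These operations preserve projectivity and reversibility. So it suffices to show that the group generated by their effects and by $K_n$ contains $\cN$.

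Let $z\in\cN$. The effects of blowing up the $P_+\times\Delta$ lie in $\cN$. By Lemmas~\ref{l:local}(2) and~\ref{l:proj}, we can subtract a combination of them to achieve $\tau(z)=0$. The Hodge polynomial of $z$ does not involve $A^n$, $A^{n-1}B$ or $C^{n/2}$. In each of its monomials not divisible by $C$, replace one factor $B^2$ by $4C$. This preserves the Betti numbers, and yields an element of the ideal $(AC,EC)$. As $n$ is even, this element lies in $(A^2C,EC)$. The Hodge polynomial of $\F$ is $A^2$, so $z$ has the same Betti numbers as an element of $\F\cdot\I_{n-2}+E\cdot\I_{n-1}$. Since $\tau(\F)=\tau(E)=0$, it is congruent to this element modulo $K_n$. By Lemma~\ref{l:local}(3), this proves the proposition for $n\geq 6$.

Now let $n=4$. Let $X$ be the blow-up of $\Sigma_g\times\PP(L\oplus\OO)$ along a copy of $S$ with normal bundle $\OO\oplus L$, and define $X'$ likewise from $(S',L')$. These are the bundles associated with $L$ and $L'$ whose fibre $F$ is the blow-up of $\Sigma_g\times\C P^1$ at a fixed point of the $\C^*$-action. They extend over the $h$-cobordism of Lemma~\ref{l:surf}. The Whitehead group of a surface group vanishes~\cite{Wald}. So there is an orientation-reversing diffeomorphism $X\to X'$, which we may again take to be standard on $D^4\times F$.

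We have $\tau(X)=-\tau(\PP(L\oplus\OO\oplus\OO))$. Thus $\sigma(X)=2u$, and $s_4(X)=\pm5t$ by~\eqref{eq:sj}. The numbers $\sigma$ and $s_4/5$ identify $\Omega_8^{SO}$ with $\Z^2$. So we can arrange that $\tau(X)=\tau(a)$ and $g\equiv h^{1,0}(a)\pmod m$.

The fibres of the ruling of $F$ provide any number of disjoint copies of $\C P^1\times D^6$. After local isotopies, the diffeomorphism is the identity times complex conjugation on each of them. We may perform a local modification of $D^6$ on one side, and its conjugate on the other. This does not change $\tau$. The resulting changes of $(b_2,b_3,b_4)$ generate a group containing $(1,0,2)$ and $(0,2,0)$, which correspond to $A^2C$ and $ABC$. Moreover, raising $p$ by one with $u$ and $t$ fixed adds $(4,8g,12)$. These three vectors span all triples with $b_3$ even and $b_4\equiv 2b_2\pmod 4$. By~\eqref{eq:four}, they account for all elements of $\CH_4$ with $b_0=b_1=0$ and $\tau=0$. This completes the proof.
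\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} in the unoriented case]
Sufficiency again follows from Proposition~\ref{p:inv}. For odd $n$ we have $2\tau=0$ and $2\tau_h=0$, so that necessity follows from the oriented case.

Let $n$ be even. For $a\in\CH_n$ with even signature, define $a^-$ by keeping the $h^{p,q}$ with $p+q<n$, and replacing the unitary bordism class $[a]$ by
$$
-[a]+\frac{e(a)}2\,[\C P^1]^2\big([\C P^1]^2-[\C P^2]\big)^{n/2-1}\ .
$$
Then $a^-$ has the same Betti numbers as $a$, and $\tau(a^-)=-\tau(a)$.

Let $\varphi$ be an unoriented invariant of period $m$. Suppose that $a$ and $a'$ have the same Betti numbers and opposite values of $\tau$, respectively of $\tau_h$. By~\eqref{eq:four} their signatures are even, and the oriented case gives $\varphi(a')=\varphi(a^-)$. By Proposition~\ref{p:rev} there are orientation-reversingly diffeomorphic varieties $X$ and $X'$ with $X\equiv a+2mw$ modulo $K_n$, for some $w\in\CH_n$. Then $X'\equiv a^-+m(2w)^-$ modulo $K_n$. Hence
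$$
\varphi(a)=\varphi(X)=\varphi(X')=\varphi(a^-)=\varphi(a')\ ,
$$
as required.
\end{proof}

\subsection{Linear and polynomial invariants}

In both corollaries the conditions are sufficient by Proposition~\ref{p:inv}, so we only prove that they are necessary.

\begin{proof}[Proof of Corollary~\ref{c:linear}]
Regard $\ell/m$ as a homomorphism $\CH_n\to\Q/\Z$. If it is an oriented invariant, then by Theorem~\ref{t:main} it vanishes on $K_n$, respectively on $K_n^h$. This is the kernel of the homomorphism given by the $b_i$, by $\sigma$ and by $\rho$. As $\Q/\Z$ is divisible, $\ell/m$ extends from the image of this homomorphism to its target. This proves (1) and (2).

For (3) it suffices, for the same reason, to show that $\ell/m$ vanishes on every $z$ with zero Betti numbers and even Chern numbers. If $n$ is odd, then $z\in K_n$. If $n$ is even, then Remark~\ref{r:two} gives $\tau(z)=2\tau(a)$ for some $a\in\CH_n^1$. By~\eqref{eq:four} the signature of $a$ is even. Now $z\equiv a-a^-$ modulo $K_n$, and Theorem~\ref{t:main} applies.
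\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:poly}]
We may assume that the invariant polynomial $P$ has integral coefficients. Its reduction modulo each $m$ is then a periodic invariant. So Theorem~\ref{t:main} gives $P(a+z)=P(a)$ for all $a\in\CH_n^1$ and all $z$ in $K_n$, respectively in $K_n^h$. Lattices are Zariski dense, so $P$ is a polynomial in the linear forms that vanish on this subgroup. Over $\Q$ these forms are spanned by the Betti and Pontryagin numbers, respectively by the Betti numbers and the signature.

For odd $n$ there is nothing more to prove. If $n$ is even and $P$ is an unoriented invariant, then also $P(a)=P(a^-)$ on the Zariski dense set of all $a$ with even signature. So $P$ agrees with its even part.
\end{proof}

\begin{ex}
For fourfolds, $p_1^2\bmod m$ is an oriented homotopy invariant if and only if $m$ divides $336$. Indeed, on $K_4^h$ the vanishing of the signature gives $p_1^2=7p_2$, and $s_4=5p_2$ is divisible by $240$. So $p_1^2$ is divisible by $336$. This value is attained on the central element $48([\C P^4]-[\C P^2]^2)+12[\C P^1]^4$ of $K_4^h$.
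\end{ex}

\begin{rem}\label{r:periodic}
Theorem~\ref{t:main} fails for arbitrary functions on $\CH_n^1$. A variety with the Hodge and Chern numbers of $\C P^3$ is a Fano threefold of Picard number one and degree $64$, and hence is $\C P^3$. A variety diffeomorphic to $\C P^3$ is also $\C P^3$, by~\cite{HK}. So the characteristic function of the class of $\C P^3$ is a diffeomorphism invariant. However, it distinguishes $\C P^3$ from the quadric threefold, which has the same Betti numbers and the same oriented bordism class.
\end{rem}

\end{document}
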